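\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\E}{\mathbb E}
\newcommand{\QE}{Q\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\der}{\Omega^{\mathrm{der}}}

\title[Quantum characteristic classes with arbitrary coefficients]
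{Quantum characteristic classes with arbitrary coefficients and the Hofer metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed monotone symplectic manifold, Savelyev extended the Seidel representation to a ring homomorphism from the rational homology of $\Omega\Ham(M,\omega)$ to quantum homology. We construct this homomorphism, and the characteristic classes behind it, for every closed symplectic manifold and over every commutative ring. In fact we construct it in derived orbifold bordism, which is universal for such curve counts. The main step is a splitting formula deduced from an identity in torus equivariant cobordism. As an application we remove monotonicity from Savelyev's theorem on Hofer minimal cycles, extend it to all fields, and find the exact condition for minimality when the maximum is isolated. The hypotheses of the original theorem turn out to force the cycle to have dimension at most two, while mod $2$ there are minimal cycles in every even dimension.
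\end{abstract}
\maketitle

\section{Introduction}
Holomorphic sections of Hamiltonian fibrations are among the few sources of information about the topology and Hofer geometry of $\Ham(M,\omega)$. In \cite{Sa1} Savelyev organized their counts in families into characteristic classes of the loop space of this group. He assumed that $M$ is monotone and worked over $\mathbb Q$. We remove both restrictions. Removing the second one has geometric consequences, because the minimal cycles considered in \cite{Sa1} exist in dimension greater than two only in positive characteristic.

\subsection{Hofer geometry and the Seidel--Savelyev homomorphism}
Throughout, $(M,\omega)$ is closed and connected of dimension $2n$, $\Ham=\Ham(M,\omega)$ and $S^1=\mathbb R/\Z$. A loop $\gamma$ in $\Ham$ is generated by unique functions $H_\theta$ of mean zero, with the conventions $\dot\gamma_\theta=X_{H_\theta}\circ\gamma_\theta$ and $\omega(X_H,\cdot)=dH$. Its positive Hofer length is
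\[
L^+(\gamma)=\int_0^1\max_M H_\theta\,d\theta .
\]
This is a function on the based loop space $\Omega\Ham$, on the free loop space $L\Ham$, and on the homotopy quotient $Q=L\Ham\times_{S^1}ES^1$ by rotation of loops. For a homology class $a$ of one of these spaces, in any homology theory, put
\[
\ell(a)=\inf\{c: a\text{ comes from the subspace }\{L^+<c\}\}.
\]
A cycle representing $a$ is \emph{minimal} if the maximum of $L^+$ on it equals $\ell(a)$.

Seidel \cite{Se} defined a representation of $\pi_1\Ham$ in the units of quantum homology, and McDuff \cite{Mc} extended it to all closed $M$ over $\mathbb Q$. The main theorem of \cite{Sa1} extends it, for monotone $M$, to a graded ring homomorphism
\[
\Psi\colon H_*(\Omega\Ham;\mathbb Q)\to QH_{*+2n}(M).
\]
Its restriction to loops in a compact Lie group has been studied in the monotone case in \cite{Sa2,Ch,GMP}. Rational parametric invariants of general manifolds appear in \cite{LM,LO}.

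Other coefficients have become available more recently. Abouzaid, McLean and Smith \cite{AMS1,AMS2} introduced global Kuranishi charts and defined quantum products in $K$-theory and in Morava-local theories; see also \cite{QG}. Bai and Xu \cite{BX1} defined integral counts by Fukaya--Ono--Parker (FOP) perturbations. The integral Seidel map of a single loop was defined in \cite{BPX}. It is shown to be invertible in \cite{BX2}, where an associative pair-of-pants product over $\Z$ is also constructed. That paper points out that these Seidel maps are not expected to be multiplicative.

\subsection{Quantum characteristic classes}
Let $\der_*$ be the bordism theory of compact stably complex derived orbifolds \cite{Pa}, \cite[\S2.1]{BPX}. A cycle in a space $Y$ consists of an orbifold $\mathcal U\to Y$, a vector bundle $\mathcal E$ on it, a section with compact zero set, and a stable complex structure on $T\mathcal U-\mathcal E$. The relations are shrinking, stabilization and cobordism. This is a multiplicative homology theory that receives complex bordism. We adapt a term from \cite{AMS2}.

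\begin{definition}
A \emph{counting theory} is a commutative multiplicative homology theory $\E$ together with a unital multiplicative transformation of homology theories $\der_*\to\E_*$.
\end{definition}

A counting theory is complex oriented. There are three basic examples.
\begin{enumerate}
\item[(a)] The theory $\der$ itself.
\item[(b)] Rational homology, with the usual virtual class.
\item[(c)] Homology over any commutative ring, with the FOP class of the isotropy free locus. This is a transformation of homology theories by \cite[\S2.1]{BPX}. It is multiplicative because products of FOP transverse sections are FOP transverse \cite[Theorem 1.1]{BX1}.
\end{enumerate}

For a finite complex $Y$, let $\QE^j(Y)$ consist of the sums $\sum x_{m,\epsilon}\,q^mt^\epsilon$, with $m\in\Z$, $\epsilon\in\mathbb R$ and $x_{m,\epsilon}\in\E^{j+2m}(Y)$, that have finitely many terms with $\epsilon>c$ for each $c$. The valuation $\nu$ of a sum is the largest $\epsilon$ that occurs. Using Poincar\'e duality we write $\QE_k(M)=\QE^{2n-k}(M)$.

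Maps to $L\Ham$ will also be regarded as maps to $Q$. For $f\colon B\to L\Ham$, define $\phi_f\colon B\times M\to B\times M$ by $\phi_f(b,x)=(b,f(b)_0(x))$. This is the identity when $f$ takes values in $\Omega\Ham$.

\begin{theorem}\label{classes}
Let $M$ be any closed symplectic manifold and $\E$ any counting theory. For each Hamiltonian $M$-bundle $N$ over a finite complex $B$, the group $\QE^*(N)$ has a natural $\QE^*(B)$-bilinear product $*$, which deforms the cup product by negative powers of $t$. It is associative and graded commutative, and has a unit $\mathbf 1$. Each homotopy class of maps $f\colon B\to Q$ has a characteristic class
\[
c^q(f)\in\QE^0(B\times M),
\]
and these classes satisfy the following four axioms.
\end{theorem}

\begin{axiom}[Normalization]\label{A1}
The constant map to the identity of $L\Ham$ has class $\mathbf 1$.
\end{axiom}
\begin{axiom}[Functoriality]\label{A2}
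For $g\colon B'\to B$ we have $c^q(f\circ g)=(g\times\mathrm{id})^*c^q(f)$.
\end{axiom}
\begin{axiom}[Whitney sum formula]\label{A3}
The pointwise product of $f_1,f_2\colon B\to L\Ham$ satisfies
\[
c^q(f_2\cdot f_1)=\phi_{f_1}^*c^q(f_2)*c^q(f_1).
\]
\end{axiom}
\begin{axiom}[Length bound]\label{A4}
$\nu(c^q(f))\le\max_B L^+\circ f$.
\end{axiom}

The formula in \cite{Sa1} has no twist by $\phi_{f_1}$. The next statement explains the difference.

\begin{proposition}\label{compare}
In theory \textup{(b)} the product on $\QE^*(M)$ is the usual quantum product and $\phi_f^*$ is the identity. The class $c^q$ is then the Seidel element if $B$ is a point, and Savelyev's total class if $M$ is monotone. Over $\Z$ the twist in Axiom~\ref{A3} cannot be omitted, even for $M=S^2$.
\end{proposition}

\subsection{The generalized Seidel representation}
Our main result follows from the axioms.

\begin{theorem}\label{main}
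For every closed symplectic manifold and every counting theory there is a natural unital homomorphism of graded rings
\[
\Psi\colon \E_*(\Omega\Ham(M,\omega))\to\QE_{*+2n}(M),
\]
from the Pontryagin product to the quantum product, and $\nu(\Psi(a))\le\ell(a)$ for all $a$. In particular, for every commutative ring $R$ there is such a homomorphism $H_*(\Omega\Ham;R)\to QH_{*+2n}(M;R)$.
\end{theorem}

The difficulty is that the usual splitting argument breaks down over $\Z$. Consider $\C^2/\pm1$ with the function $w=y_0y_1$ and the section $y_0+y_1$ of the sign representation. This models a degeneration with a double cover between two nodes. A generic fiber of $w$ contains one isotropy free zero, while neither branch of $w=0$ contains any. Additivity of the formal group law therefore does not suffice.

We prove in Theorem~\ref{splitting} that in every counting theory the error is removed by inserting, at the node, the inverse of the two-point invariant of the trivial fibration. A correction of this shape was found by Givental \cite{Gi} in quantum $K$-theory, and the need for one in FOP theory is noted in \cite{BX1,BX2}. Our proof reduces it to Lemma~\ref{identity}, a generalization of the double point relation of \cite{LP}. That lemma holds in genuine equivariant cobordism, so it can be used when isotropy acts nontrivially on the gluing parameters.

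\subsection{Applications from Section~\ref{hofer}}\label{applications}
Let $\gamma$ be a nontrivial Hamiltonian circle action with normalized Hamiltonian $H$. The maximum $H_{\max}$ is attained on a connected submanifold $\iota\colon F\to M$. The normal bundle of $F$ is $\bigoplus_{k\ge1}\mathcal N_k$, where $\gamma_\theta$ acts on $\mathcal N_k$ by $e^{2\pi ik\theta}$. List these weights with multiplicity as $k_i$. The virtual index of \cite{Sa1} is $I=2\sum_i(k_i-1)$.

Let $Y\to B$ be a principal circle bundle over a connected finite complex, and let $\hat f\colon Y\to\Ham$ satisfy $\hat f(y\cdot s)=\hat f(y)\gamma_s$. The loops $\theta\mapsto\hat f(y)\gamma_\theta$ define a map $f\colon B\to Q$, on which $L^+$ is constantly $H_{\max}$. Let $L$ be the line bundle associated with $Y$, with the sign fixed in Section~\ref{leading}, and let $e$ be its Euler class. On $B\times F$ set
\[
\mathrm{Ob}=\bigoplus_k\bigoplus_{j=1}^{k-1}L^j\boxtimes\mathcal N_k .
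\]

\begin{theorem}\label{minimal}
Let $M$ be any closed symplectic manifold.
\begin{enumerate}
\item Let $\E$ be a counting theory and $a\in\E_*(B)$. If the class $\iota_!(e(\mathrm{Ob})/a)\in\E^*(M)$ is nonzero, then $f_*a\ne0$ and $\ell(f_*a)=H_{\max}$.
\item Let $\Bbbk$ be a field and $a\in H_I(B;\Bbbk)$. The same conclusion holds if
\begin{equation}\label{criterion}
\prod_i(k_i-1)!\cdot\langle e^{I/2},a\rangle\ne0\quad\text{in }\Bbbk .
\end{equation}
\item Suppose that $F$ is a point. Then \eqref{criterion} is also necessary. More generally, $\ell(f_*a)<H_{\max}$ for each $a\in H_*(B;\Bbbk)$ with $\prod_i(k_i-1)!\,e^{I/2}\cap a=0$.
\end{enumerate}
\end{theorem}

Savelyev proved minimality in the bordism class when $M$ is monotone, $B$ is a closed oriented manifold of dimension $I$, and $e^{I/2}\neq0$. The case $I=0$ goes back to \cite{MS,MT}. He gave an example with $I=2$ and left open whether there are others.

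\begin{theorem}\label{examples}
\begin{enumerate}
\item For every $\hat f$ as above, $e^2=0$ in $H^4(B;\mathbb Q)$. Thus in characteristic zero \eqref{criterion} forces $I\le2$.
\item For every prime $p$ and every $m\ge1$, some $\mathbb{CP}^n$ carries data $\gamma,\hat f,a$ with $I=2m(p-1)$ that satisfy \eqref{criterion} over $\mathbb F_p$. The same is true of $\mathbb{CP}^n\times M'$ for any closed symplectic $M'$.
\end{enumerate}
\end{theorem}

\subsection{Some questions}
We do not address the following two points.
\begin{question}
Over $\Z$, is our quantum ring isomorphic to the Floer ring of \cite{BX2}?
\end{question}
\begin{question}
Is $\Psi$ induced by a map of $E_2$-algebras?
\end{question}

\section{Preliminaries and setup}
The foundational results that we quote about charts are Propositions~\ref{smoothing} and~\ref{gluing}. We deduce from them the properties needed later.

\subsection{Charts}
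A topological manifold $\cT$ is \emph{relatively smooth} over a smooth manifold $\cB$ if it has an atlas of product charts over $\cB$ whose transition maps have continuous fiber derivatives of all orders \cite{Sw}. It then has a vertical tangent bundle $T^v\cT$.

A \emph{chart} $\cK=(G,\cT,E,s)$ over a manifold $X$ consists of the following data.
\begin{itemize}
\item A compact Lie group $G$, and a $G$-manifold $\cT$ with finite stabilizers that is equivariantly relatively smooth over a smooth $G$-manifold $\cB$, its \emph{base}.
\item A $G$-vector bundle $E$ and a continuous equivariant section $s$.
\item A stable complex structure on $T\cB+T^v\cT-\fg-E$ along $s^{-1}(0)$.
\item An invariant continuous map $\cT\to X$.
\end{itemize}
The chart is \emph{compact} if $s^{-1}(0)$ is compact.

\begin{proposition}[{\cite{La}, \cite[\S4]{AMS1}, \cite[\S4]{AMS2}}]\label{smoothing}
The tangent microbundle of $\cT$ has a preferred isotopy class of lifts to the $G$-vector bundle $T\cB\oplus T^v\cT$. If $\cK$ is compact, then after shrinking and stabilizing by a representation, $\cT$ has a $G$-smoothing that induces this lift. The smoothing is unique up to further stabilization and isotopy.
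\end{proposition}

A compact chart therefore has a class in $\der_*(X)$, whose image we denote by $[\cK]\in\E_*(X)$. By the uniqueness statement, this class is multiplicative under products of charts and is unchanged by the usual moves:
\begin{itemize}
\item shrinking $\cT$ around $s^{-1}(0)$;
\item stabilizing by a $G$-vector bundle with its tautological section;
\item enlarging $G$ to $G\times G'$ and replacing $\cT$ by an equivariant principal $G'$-bundle over it;
\item cobordism, given by a chart whose base submerses onto $\mathbb R$, whose zero set is proper over $\mathbb R$, and which is a product outside $[0,1]$.
\end{itemize}

If $\sigma$ is a section of a stably complex $G$-bundle $\xi$, write $\cK(\sigma)=(G,\cT,E\oplus\xi,(s,\sigma))$. The Gysin map to a submanifold of $X$ has this form: one restricts to the preimage of a tubular neighborhood and adjoins the tautological section of the normal bundle.

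\begin{lemma}\label{transverse}
Suppose that $\cK(\sigma)$ is compact. Suppose also that $\sigma$ is pulled back from a smooth transverse section over $\cB$, or that it is relatively smooth and transverse on each fiber. Then $[\cK(\sigma)]=[\cK|_{\sigma^{-1}(0)}]$.
\end{lemma}
\begin{proof}
For $0\le r\le1$ consider the space $\{(x,v)\in\xi:\sigma(x)=rv\}$ with the section $(s(x),v)$. In the first case these spaces are pulled back from a smooth family of bases. In the second they form a relatively smooth family by the implicit function theorem. The zero set does not depend on $r$. At $r=1$ we have $\cK(\sigma)$, and at $r=0$ we have the stabilization of $\cK|_{\sigma^{-1}(0)}$ by $\xi$.
\end{proof}

\subsection{Twisting by equivariant cobordism}\label{twisting}
For a torus $T$, let $MU_T^*$ be tom Dieck's homotopical equivariant cobordism \cite{tD}. It has products, Thom isomorphisms for complex $T$-bundles, pullbacks along homomorphisms of tori, and isomorphisms $MU_T^*(T\times_{T'}Z)\cong MU^*_{T'}(Z)$. It maps to Borel cohomology, preserving Thom classes.

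Let $\widetilde\cT\to\cT$ be a $G$-equivariant principal $T$-bundle, $(Z,A)$ a compact $T$-CW pair, and $g\colon\widetilde\cT\to Z$ a $G$-invariant $T$-map. Assume that the set of zeros of $s$ in $g^{-1}(Z\setminus A)$ has compact closure. An even degree class $\beta\in MU_T^*(Z,A)$ is represented by a based $T$-map
\[
(Z/A)\wedge S^U\to\mathrm{Th}(\xi),
\]
where $U$ is a complex representation and $\xi$ is a complex $T$-bundle over a compact Grassmannian. Compose it with $g\times\mathrm{id}$, and let $\mathcal O\subset\widetilde\cT\times U$ be the open set on which the composite avoids the base point. On $\mathcal O$ the composite is a section $\sigma$ of the pullback of $\xi$. We obtain a compact chart
\[
\beta\cap\cK=(G\times T,\mathcal O,E\oplus\xi,(s,\sigma)).
\]
Suspending the representative stabilizes this chart, a homotopy gives a cobordism, and a sum of representatives gives a disjoint union. Hence $[\beta\cap\cK]$ is well defined and additive in $\beta$. Multiplying $\beta$ by the pullback of a Thom class under a section amounts to adjoining that section to the chart. When $(Z,A)=(\mathrm{pt},\emptyset)$, the construction commutes with products, with Lemma~\ref{transverse}, and with all moves over which the $T$-bundle extends.

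\subsection{Stable sections}\label{sections}
For now let $B$ be a closed stably complex manifold of even dimension. Let $W$ be a point or the open unit disk. In the second case all data are assumed to extend over a larger disk. Let $S\to W$ be either $W\times\PP^1$ or the degeneration
\begin{equation}\label{degeneration}
S=\{xy=w\}\subset\PP^1\times\PP^1\times W .
\end{equation}
Fix disjoint holomorphic sections $z_1,\dots,z_k$ of $S$.

Let $P\to B\times S$ be a Hamiltonian $M$-bundle. Its restriction over $z_i$ has the form $N_i\times W$ for a bundle $N_i\to B$. Choose a Hamiltonian connection, with coupling form $\cC$, and a compatible vertical almost complex structure $J$. These give each $P_b$ an almost complex structure for which $P_b\to S$ is holomorphic.

A \emph{domain} is a nodal genus zero curve $C$ with marked points $x_i$ and a holomorphic map $\pi\colon C\to S_w$, of degree one over each component of $S_w$, such that $\pi(x_i)=z_i(w)$. A \emph{stable section} is a point $b\in B$, a domain, and a stable holomorphic lift $u\colon C\to P_b$ of $\pi$. Write $c(u)$ for its vertical Chern number and $\cC(u)=\int u^*\cC$.

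By Gromov compactness, the space of stable sections with $\cC(u)$ below a given bound is proper over $W$, and only finitely many pairs $(c(u),\cC(u))$ occur in it. We work with one open and closed piece $\cM$ of this space at a time, and subdivide so that all degrees under discussion are constant on $\cM$.

Two variants will be treated in the same way.
\begin{itemize}
\item We may replace $B\times\PP^1$ by $Y\times_{S^1}\PP^1$, with one marked point at $0$. The product $B\times\cF$ below is then replaced by $Y\times_{S^1}\cF$.
\item We may take $S$ to be a point and the domains to be all two-pointed nodal genus zero curves. This gives the two-pointed stable maps into the fibers of $N\to B$.
\end{itemize}

A closed integral $2$-form $\vartheta$ on $P$ assigns to each component of the domain of $u$ a \emph{weight}, namely the integral of $u^*\vartheta$ over it.

\begin{definition}
A \emph{presentation} of $\cM$ consists of such a form $\vartheta$ and the following.
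\begin{itemize}
\item An identification of an open substack of weighted domains, containing those of all elements of $\cM$, with a quotient $[\cF/\G]$. Here $\cF$ is a complex manifold and $\G$ is the complexification of a compact group $G$.
\item A continuous $\G$-equivariant map $h\colon\cZ\to\G/G\cong i\fg$ with $h^{-1}(0)$ proper over $W$. Here $\cZ$ is the space of triples $(b,\varphi,u)$, where $\varphi\in\cF$ and $u$ is an element of $\cM$ defined on the weighted domain $C_\varphi$.
\end{itemize}
\end{definition}

The construction of \cite[\S6]{AMS1} gives a presentation, as follows. Add a large multiple of a K\"ahler form of $S$ to $\cC$, approximate by a rational form, and rescale. The resulting $\vartheta$ tames each $P_b$. Let $\fD^d$ be the smooth stack of domains with nonnegative weights of sum $d$, in which each contracted component of weight zero has at least three special points. Such a curve has a unique line bundle whose degrees are the weights, and this bundle has $d+1$ independent sections.

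Let $\cF$ parametrize these curves together with a projective basis of sections. It is a manifold of automorphism free stable maps to $S\times\PP^d$, and $\fD^d=[\cF/PGL_{d+1}]$. The map $h$ is the Gram matrix of the basis, up to scale, for the metric with curvature $u^*\vartheta$ and the area form $u^*\vartheta$.

A \emph{perturbation} is a complex representation $V$ of $G$ with an equivariant complex linear map $\lambda$ from $V$ to inhomogeneous terms for the vertical Cauchy--Riemann equation. These terms depend smoothly on a point of the universal curve over $\cF$ and a point of $P$, and they vanish near nodes and marked points. Let $\cT$ be the space of $(b,\varphi,u,v)$ such that $u$ lifts $\pi$, has the weights of $C_\varphi$, solves
\[
\bar\partial u+\lambda(v)=0,
\]
and has surjective linearization in the variables $(u,v)$.

\begin{proposition}[{\cite[\S6]{AMS1}, \cite[\S4]{AMS2}, \cite[\S5]{Sw}}]\label{gluing}
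The space $\cT$ is relatively smooth over $B\times\cF$. Its vertical tangent space is the kernel of the linearization, and evaluation at marked points is relatively smooth. Given a compact subset of $\cZ$, there is a perturbation for which the linearization is surjective on that subset. This can be arranged for variations vanishing at the marked points, and throughout the linear homotopy from the linearization to its complex linear part.
\end{proposition}

The version for lifts of $\pi$ follows from the version for maps to $P_b$; compare \cite[\S3]{BPX}. Indeed $H^1(C,\pi^*TS)=0$, so projection to the space of holomorphic maps to $S$ is a fiberwise submersion wherever the vertical linearization is onto.

Choose a perturbation as in the proposition for $h^{-1}(0)$, and extend $h$ equivariantly from $\{v=0\}$ to $\cT$. A neighborhood of $\{v=0,h=0\}$ gives a chart
\[
\cK=(G,\cT,V\oplus i\fg,(v,h))
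\]
over $N_1\times_B\dots\times_BN_k$. Its virtual tangent bundle is
\[
TB+(T\cF-\fg_\C)+(T^v\cT-V),
\]
and the linear homotopy makes it stably complex. The same construction applies to any smooth substack of weighted domains, such as a boundary stratum.

The next proof is the double framing argument of \cite{AMS1,AMS2}.

\begin{lemma}\label{independence}
If $\cM$ is compact, $[\cK]$ does not depend on the presentation or the perturbation. For fixed $\vartheta$ the same holds for $[\kappa\cap\cK]$, where $\kappa\in MU_T^*$ and the $T$-bundle comes from line bundles on the stack of weighted domains.
\end{lemma}
\begin{proof}
Two extensions of $h$ are linearly homotopic. Given two perturbations, the family $\lambda\oplus r\lambda'$, $0\le r\le1$, is a cobordism from a stabilization of the first chart to the chart of $\lambda\oplus\lambda'$. By symmetry the perturbation is irrelevant.

Given two presentations, let $\cF_{12}$ be the manifold of triples consisting of $\varphi_1\in\cF_1$, $\varphi_2\in\cF_2$ and an isomorphism of the underlying domains. Carry out the construction over $\cF_{12}$, using both sets of weights, the group $\G_1\times\G_2$ and the map $(h_1,h_2)$. By symmetry it suffices to compare the result $\cT_{12}$ with $\cT_1$, and we may use the perturbation pulled back from $\cF_1$.

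Then $\cT_{12}$ is open in the pullback of $\cT_1$ under the smooth submersion $\cF_{12}\to\cF_1$, so its microbundle lift may be computed over either base. Near the zero set, $\cT_{12}\to\cT_1$ is a principal $\G_2$-bundle, since $u$ determines its own $\vartheta_2$-weights. Choose a $G_1$-invariant reduction of this bundle to $G_2$, that is, an equivariant map $h'\colon\cT_{12}\to\G_2/G_2$. With $h'$ in place of $h_2$, the chart $\cT_{12}$ is a group enlargement of $\cT_1$, stabilized by $i\fg_2$.

Join $h'$ to $h_2$ over $\{v=0\}$ by geodesics in $\G_2/G_2$. The zero set remains a principal $G_2$-bundle over $h_1^{-1}(0)$, so this is a cobordism. The stable complex structures agree, since in each chart they come from $TB$, the tangent complex of the stack of domains, and the index of the linearization. Line bundles on the stack pull back to all the spaces used, which proves the last assertion.
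\end{proof}

\subsection{Parametric invariants}
Let $W$ be a point. Summing over pieces with their charts $\cK$, and taking Poincar\'e duals, we define
\[
\Phi_k(P)=\sum\mathrm{PD}[\cK]\;q^{-c(u)}t^{-\cC(u)}\in\QE^{2n(k-1)}(N_1\times_B\dots\times_BN_k).
\]

\begin{lemma}\label{natural}
The class $\Phi_k(P)$ commutes with base change and does not depend on $J$ or the connection. If $W$ is a disk, all smooth fibers of $S$ give the same class. In particular the marked points may be moved.
\end{lemma}
\begin{proof}
Factor a map $B'\to B$ as its graph followed by the projection $B'\times B\to B$, and pull back all choices. The projection multiplies the chart by $B'$. For the graph, apply Lemma~\ref{transverse}. Any two choices of $J$ and connection extend to one choice over $B\times S^2$, and restrictions to two slices are homotopic maps. This gives independence.

If $W$ is a disk, the compact charts $\cK(w-w_0)$ are cobordant as $w_0$ varies. When $S_{w_0}$ is smooth, $w_0$ is a regular value of $w\colon\cF\to W$, and Lemma~\ref{transverse} identifies $[\cK(w-w_0)]$ with the class of that fiber.
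\end{proof}

For classes $\alpha$ on $X_1\times_BN$ and $\beta$ on $N\times_BX_2$, let $\alpha\circ\beta$ be the integral of $\alpha\cup\beta$ over the fiber of $N$.

\begin{lemma}\label{product}
Let a stack of weighted domains be a product, with universal curve obtained by joining the curves of the factors in a chain at marked points. Then its class is the composite, under $\circ$, of the classes of the factors. This remains true if one factor is twisted by some $\kappa\in MU_T^*$.
\end{lemma}
\begin{proof}
Use the product presentation and the sum of the perturbations. Each $\circ$ is given by the Gysin map of the diagonal in $N\times N$, followed by pushforward. Impose the diagonal in two steps. Equality of the two points of $B$ is a transverse condition on the base. Equality of the two points in the fiber of $N$ is then fiberwise transverse, because the linearizations are onto for variations vanishing at the marked points.

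By Lemma~\ref{transverse} we obtain the locus where the maps agree at the joined points, which is the chart of the joined curves. Its vertical tangent space is the kernel of the difference of the evaluations. This description persists along the linear homotopy, so the stable complex structures agree.
\end{proof}

\begin{lemma}\label{clean}
Suppose that $\cM$ consists of sections without bubbles and is a smooth fiber bundle over $B$. Suppose that the linearizations $D_u$ are complex linear, with kernels tangent to the fibers of $\cM\to B$ and of the same dimension. Then $\mathrm{PD}[\cK]=\mathrm{ev}_!\,e(\operatorname{coker}D)$.
\end{lemma}
\begin{proof}
Take $\cF$ to be a point and $G$ trivial. Then $\cT$ is smooth and $v$ vanishes exactly on $\cM$. Its derivative identifies the normal bundle of $\cM$ with $\ker(V\to\operatorname{coker}D)$. After linearizing $v$ in a tubular neighborhood, the chart is a stabilization of $(\cM,\operatorname{coker}D,0)$.
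\end{proof}

Finally, a finite polyhedron is a retract of a manifold $B$ of the kind used above, namely the double of a regular neighborhood in $\mathbb R^{2l}$. Hamiltonian bundles over such a manifold can be smoothed, uniquely up to homotopy. Thus Lemma~\ref{natural} defines the classes $\Phi_k$ over all finite complexes, and identities among them need only be checked over manifolds.

\section{Definition of QC classes}
Given a Hamiltonian bundle $N\to B$, write $\Phi_k=\Phi_k(N\times\PP^1)$ and $\Gamma=\Phi_2$. Use data pulled back from $N$. Then $\cC(u)\ge0$, with equality only for constant sections, and these are regular. By Lemma~\ref{clean},
\[
\Gamma=\Delta+\text{terms with negative powers of }t,
\]
where the diagonal class $\Delta$ is the identity for $\circ$. Hence $\Gamma^{-1}=\sum_{j\ge0}(\Delta-\Gamma)^{\circ j}$ is defined and has the same form. Set
\[
a*b=\Gamma^{-1}\circ\Phi_3(a,b,\cdot),\qquad\mathbf 1=\Gamma^{-1}\circ\Phi_1 .
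\]
Here $\Phi_3(a,b,\cdot)$ is obtained by multiplying $\Phi_3$ by $a$ and $b$ in the first two factors and integrating over those factors. The constant sections contribute the cup product.

For a loop $\gamma$ in $\Ham$ let
\[
X_\gamma=(M\times D_0)\cup(M\times D_\infty),\qquad(x,1,\theta)_0\sim(\gamma_\theta(x),1,\theta)_\infty .
\]
We use polar coordinates $(r,2\pi\theta)$ on both disks and give $D_\infty$ the opposite orientation. Rotating the disks, without moving the $M$ coordinate, identifies the bundles of rotated loops.

A map $f\colon B\to Q$ amounts to a circle bundle $Y\to B$ and an equivariant map $Y\to L\Ham$. It therefore gives a Hamiltonian bundle $P_f\to Y\times_{S^1}\PP^1$, whose restriction over $0\in D_0$ is $B\times M$. This is the bundle of \cite{Sa1}.

\begin{definition}
The \emph{total quantum characteristic class} of $f$ is
\[
c^q(f)=\Gamma^{-1}\circ\Phi_1(P_f)\in\QE^0(B\times M),
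\]
where the marked point is $0$ and $\Gamma$ belongs to $N=B\times M$.
\end{definition}

\section{Verification of axioms}
Axiom~\ref{A1} is the definition of $\mathbf 1$. Lemma~\ref{natural} gives Axiom~\ref{A2}, homotopy invariance, and naturality of the product. Axiom~\ref{A4} is proved in Section~\ref{hofer}.

\subsection{Proof of Theorem~\ref{main} assuming Theorem~\ref{classes}}\label{psi}
Each class in $\E_*(Q)$ or $\E_*(\Omega\Ham)$ has the form $f_*a$, with $f$ defined on a finite complex. Define $\Psi$ by the slant product
\[
\Psi(f_*a)=c^q(f)/a .
\]
Each relation among such classes is also carried by a finite complex, so Axiom~\ref{A2} makes $\Psi$ well defined and additive. If a class comes from $\{L^+<c\}$, we may choose $f$ with values there. Axiom~\ref{A4} then gives $\nu\circ\Psi\le\ell$, both on $Q$ and on $\Omega\Ham$.

For $f_i\colon B_i\to\Omega\Ham$, Axiom~\ref{A3} shows that the product family over $B_1\times B_2$ has class $\mathrm{pr}_1^*c^q(f_1)*\mathrm{pr}_2^*c^q(f_2)$. On a trivial bundle, $*$ is defined by a correspondence pulled back from $M^3$. Slanting with $a_1\times a_2$ therefore gives $\Psi(f_{1*}a_1)*\Psi(f_{2*}a_2)$. Unitality is Axiom~\ref{A1}. \qed

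\subsection{An identity in equivariant cobordism}
Let
\[
T_d=\{(\chi_0,\dots,\chi_d)\in U(1)^{d+1}:\chi_0\cdots\chi_d=1\}
\]
act on $\C^{d+1}$, with coordinates $y_0,\dots,y_d$. The function $w=y_0\cdots y_d$ is invariant. Let $O=\{w\ne0\}$. Pulling back Thom classes by $w$ and by $y_a$ gives classes $\tau$ and $\tau_a$ in $MU^2_{T_d}(\C^{d+1},O)$. For $a<b$ define
\[
\rho_{ab}\colon T_d\to T_{b-a},\qquad
\rho_{ab}(\chi)=(\chi_0\cdots\chi_a,\ \chi_{a+1},\dots,\chi_{b-1},\ \chi_b\cdots\chi_d).
\]

\begin{lemma}\label{identity}
There are classes $\kappa_m\in MU_{T_m}^{-2}$, $m\ge1$, such that for every $d\ge0$
\begin{equation}\label{tau}
\tau=\sum_{0\le a\le d}\tau_a+\sum_{0\le a<b\le d}\tau_a\tau_b\,\rho_{ab}^*\kappa_{b-a}.
\end{equation}
\end{lemma}
\begin{proof}
We use a standard exact sequence; see \cite{Ha}. If a character $\chi\colon T\to U(1)$ is split surjective, then $T$ retracts onto $\ker\chi$, so restriction to $\ker\chi$ is onto. The Gysin sequence of $\chi$ becomes
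\begin{equation}\label{exact}
0\to MU_T^{*-2}\xrightarrow{\ e(\chi)\ }MU_T^*\to MU^*_{\ker\chi}\to0 .
\end{equation}
Put $e_a=e(\chi_a)$. We first arrange, by induction on $d$, the identity obtained from \eqref{tau} by forgetting supports:
\begin{equation}\label{euler}
\sum_ae_a+\sum_{a<b}e_ae_b\,\rho_{ab}^*\kappa_{b-a}=0\quad\text{in }MU^2_{T_d}.
\end{equation}
For $d=0$ this says that the trivial character has zero Euler class.

For $d=1$, \eqref{exact} gives $e_1=e_0u$. The restriction of $u$ to the trivial group lies in $MU^0=\Z$. It equals $-1$, because $e_1=-e_0$ in Borel cohomology. By \eqref{exact} we can write $1+u=-e_1\kappa_1$, and \eqref{euler} follows.

For $d\ge2$, let $\alpha$ be the left side of \eqref{euler} without the term $(a,b)=(0,d)$. On $\ker\chi_0\cong T_{d-1}$ the terms with $a=0$ vanish, and the others form the left side of \eqref{euler} for $d-1$. So $\alpha$ restricts to zero, and $\alpha=e_0\alpha'$. In the same way $\alpha$ restricts to zero on $\ker\chi_d$. The character $\chi_0$ is still split surjective on that subgroup, so $e_0$ is not a zero divisor there. Thus $\alpha'$ restricts to zero on $\ker\chi_d$, and we can write $\alpha'=-e_d\kappa_d$. This proves \eqref{euler}.

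The difference of the two sides of \eqref{tau} is therefore a coboundary from $MU^1_{T_d}(O)$. Equivariantly $O\simeq T_d\times S^1$, where the last coordinate is the argument of $w$. Hence $MU^1_{T_d}(O)=MU^1(S^1)=\Z$, and the coboundary of a generator is $\pm\tau$. So the difference is $l\tau$ for an integer $l$.

Restrict to $\{y_1\cdots y_d\ne0\}\cong T_d\times\mathbb R^d\times\C$. There $\tau_a=0$ for $a\ge1$, while $\tau=\tau_0$ is a Thom class and has infinite order. Thus $l=0$.
\end{proof}

\subsection{The splitting formula}
Let $P_1$ and $P_2$ be Hamiltonian bundles over $B\times\PP^1$ with marked points. Suppose that their restrictions over the last marked point of $P_1$ and the first marked point of $P_2$ are both identified with $N$. Let $P_1\#P_2$ be their fiber sum at these points, with the remaining marked points retained.

\begin{theorem}\label{splitting}
In every counting theory,
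\[
\Phi(P_1\#P_2)=\Phi(P_1)\circ\Gamma^{-1}\circ\Phi(P_2).
\]
\end{theorem}

The degeneration \eqref{degeneration} retracts onto its central fiber. Hence there is a Hamiltonian bundle $P\to B\times S$ that restricts to $P_1\cup_NP_2$ over $w=0$ and to $P_1\#P_2$ over the other fibers. Choose the connection, $J$ and a taming form $\vartheta$ on $P$, and use their restrictions on $P_1$, $P_2$ and $N$.

Let $\fD^d$, $\fD_1^d$, $\fD_2^d$ and $\mathfrak M^d$ be the stacks of weighted domains for $S$, for the two components of $S_0$, and for two-pointed curves in $N$. A domain over $w=0$ has a chain of nodes separating its two noncontracted components. Let $D_a\subset\fD^d$ be the locus where some node of this chain has total weight $a$ on its $P_1$ side. Similarly, for $0<a<m$, let $D'_a\subset\mathfrak M^m$ be the locus where some node separates the marked points and has weight $a$ on the side of the first.

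\begin{lemma}\label{divisors}
The $D_a$ are smooth divisors with normal crossings, and $\operatorname{div}(w)=D_0+\dots+D_d$. For $a<b$,
\[
D_a=\fD_1^a\times\fD_2^{d-a},\qquad D_a\cap D_b=\fD_1^a\times\mathfrak M^{b-a}\times\fD_2^{d-b}.
\]
Put $\cL_a=\mathcal O(D_a)$. On $D_a\cap D_b$, the bundle $\cL_0\otimes\dots\otimes\cL_a$ is the tangent line of the middle curve at its first marked point, and $\cL_c=\mathcal O(D'_{c-a})$ for $a<c<b$.
\end{lemma}
\begin{proof}
The part of a domain between consecutive nodes of the chain has no marked points. By stability its total weight is positive. So distinct nodes of the chain have distinct labels $a$, and cutting at the labelled nodes gives the product descriptions.

Near a given domain, add marked points over auxiliary sections of $S$ so that $\pi$ becomes the stabilization map. Use plumbing coordinates $\xi_j\eta_j=s_j$ at the nodes $j=1,\dots,r$ of the chain, with $\eta_j\xi_{j+1}=1$ on the components between them. The $s_j$ are part of a coordinate system on the deformation space. Since $\xi_1\eta_r=s_1\cdots s_r$, the function $w$ is a unit times $s_1\cdots s_r$. This proves the first sentence of the lemma and the formula for $\cL_c$.

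On $D_a$, let $\mathsf T^-$ and $\mathsf T^+$ be the tangent lines at the labelled node on the $P_1$ and $P_2$ sides. The normal bundle of $D_a$ is $\cL_a=\mathsf T^-\otimes\mathsf T^+$. If this node is the $j$th, then $\xi_1=s_1\cdots s_{j-1}\xi_j$. So the derivative of $\pi$, which maps $\mathsf T^-$ to a fixed line, has divisor $D_0+\dots+D_{a-1}$. Therefore $\cL_0\otimes\dots\otimes\cL_{a-1}\cong(\mathsf T^-)^*$, and $\cL_0\otimes\dots\otimes\cL_a\cong\mathsf T^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
On $\mathfrak M^m$, take the tangent line at the first marked point, the bundles $\mathcal O(D'_1),\dots,\mathcal O(D'_{m-1})$, and the inverse of the product of these $m$ bundles. They define a $T_m$-bundle. Let $\cK_m$ run over the charts of two-pointed stable maps of weight $m$ into the fibers of $N$, and set
\[
K=\Delta+\sum_{m\ge1}\ \sum_{\cK_m}\mathrm{PD}[\kappa_m\cap\cK_m]\;q^{-c(u)}t^{-\cC(u)} .
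\]
By Gromov compactness this is an element of $\QE^*(N\times_BN)$. It depends only on $N$ and the restrictions of $J$ and $\vartheta$ to $N$.

Let $\cK$ be the chart of a piece of weight $d$ of the space of stable sections of $P$. The canonical sections $y_a$ of the $\cL_a$ have product $w$ under a trivialization of $\bigotimes_a\cL_a$. Choose invariant Hermitian metrics compatible with this trivialization. Unit frames with product $1$ form a principal $T_d$-bundle $\widetilde\cT$, and the $y_a$ define an equivariant map $\widetilde\cT\to\C^{d+1}$.

After shrinking, the image lies in a ball $Z$. The zero set of $\cK$ is proper over $W$, so Section~\ref{twisting} applies with $A=Z\cap\{|w|\ge1/2\}$. Lemma~\ref{identity} gives
\[
[\cK(w)]=\sum_a[\cK(y_a)]+\sum_{a<b}[\rho_{ab}^*\kappa_{b-a}\cap\cK(y_a,y_b)].
\]
As in Lemma~\ref{natural}, the left side is the class of a smooth fiber. By Lemma~\ref{transverse}, the charts on the right may be replaced by the restrictions of $\cK$ to $D_a$ and to $D_a\cap D_b$. By Lemma~\ref{divisors}, the $T_{b-a}$-bundle induced by $\rho_{ab}$ on $D_a\cap D_b$ is pulled back from the middle factor, and is the bundle used to define $K$.

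Now apply Lemmas~\ref{independence} and~\ref{product} and sum over all pieces. Since $c(u)$ and $\cC(u)$ are additive over components, we get
\[
\Phi(P_1\#P_2)=\Phi(P_1)\circ K\circ\Phi(P_2).
\]
To identify $K$, apply this formula to $P=N\times S$, with one further marked point on each side. Use the structure $J|_N$, and the form $\vartheta|_N$ plus an integral K\"ahler form of $S$. The class $K$ is unchanged, so $\Gamma=\Gamma\circ K\circ\Gamma$. Hence $K=\Gamma^{-1}$.
\end{proof}

\subsection{The product and Axiom~\ref{A3}}
By Lemma~\ref{natural} each $\Phi_k$ is symmetric in its $k$ factors. This gives graded commutativity. Theorem~\ref{splitting} gives
\[
\Gamma\circ((a*b)*c)=\Phi_4(a,b,c,\cdot),\qquad
\Gamma\circ(\mathbf 1*a)=\Phi_2(a,\cdot)=\Gamma\circ a .
\]
So the product is associative, with unit $\mathbf 1$.

Let $f_1,f_2$ be families of based loops. Attach $P_{f_1}$ and $P_{f_2}$, at their marked points, to two of the three marked points of the trivial bundle. With its trivialization at the third point, the result is the bundle of the concatenation of $f_1$ and $f_2$. The concatenation is homotopic to $f_2\cdot f_1$. Two applications of Theorem~\ref{splitting} give
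\[
\Phi_1(P_{f_2\cdot f_1})=\Phi_3(c^q(f_2),c^q(f_1),\cdot),
\]
which is Axiom~\ref{A3} for based loops.

For free loops, write $g_i(b)=f_i(b)_0$ and $f_i'=g_i^{-1}f_i$. The map that is the identity over $D_0$ and $g_i^{-1}$ over $D_\infty$ identifies $P_{f_i}$ with $P_{f_i'}$. So $c^q(f_i)=c^q(f_i')$. Moreover
\[
(f_2\cdot f_1)'=(g_1^{-1}f_2'g_1)\cdot f_1'.
\]
Applying $g_1$ over both disks shows that $c^q(g_1^{-1}f_2'g_1)=\phi_{f_1}^*c^q(f_2')$. The axiom follows from the based case. \qed

\subsection{The rational part of Proposition~\ref{compare}}
The rational virtual class is the cap product of the orbifold fundamental class with the pullback of the Thom class of $E$. Consequently $[\kappa_m\cap\cK_m]$ is obtained by capping the virtual class of $\cK_m$ with the image of $\kappa_m$ in $H^{-2}(BT_m;\mathbb Q)=0$. Thus $\Gamma=K^{-1}=\Delta$.

A three-pointed nodal genus zero curve has exactly one degree one map to $\PP^1$ that sends its marked points to $0,1,\infty$. Hence $\Phi_3$ is the usual three-point Gromov--Witten class, and $*$ is the usual product. Also $c^q(f)=\Phi_1(P_f)$, which over a point is the definition of the Seidel element.

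If $M$ is monotone, take generic data and cut the moduli space down to virtual dimension zero by generic cycles. By the pseudocycle property in \cite{Sa1}, what remains is a finite set of regular sections without bubbles. The virtual count is their signed number, which is Savelyev's invariant.

Finally, $\phi_f^*$ is the identity because the positive degree rational homology of $\Ham$ acts trivially on $H_*(M;\mathbb Q)$, by a theorem of Lalonde and McDuff \cite{LM}. \qed

\section{QC classes and the Hofer geometry}\label{hofer}

\subsection{Verification of Axiom~\ref{A4}}
We use Seidel's estimate, as in \cite{Sa1}. Let $\eta(r)$ be nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. Give $X_\gamma$ the coupling form that is $\omega$ over $D_0$ and
\[
\cC=\omega+d\big(\eta(r)H_\theta\,d\theta\big)
\]
over $D_\infty$. The horizontal spaces over $D_\infty$ are spanned by $\partial_r$ and $\partial_\theta+\eta X_{H_\theta}$. Taking account of the orientation of $D_\infty$, a holomorphic section satisfies
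\begin{equation}\label{energy}
\cC(u)=E^{\mathrm{vert}}(u)-\int_0^1\!\!\int_0^1\eta'(r)H_\theta(u)\,dr\,d\theta\ \ge\ -L^+(\gamma),
\end{equation}
where $E^{\mathrm{vert}}\ge0$ is the vertical energy. Bubbles increase $\cC(u)$.

These connections are compatible with rotation of loops. For a smooth family $f$ they extend to a connection on $P_f$, and then every stable section has $-\cC(u)\le\max L^+\circ f$. Since $\nu(\Gamma^{-1})\le0$, the axiom holds for smooth families. The general case follows by approximation. This completes the proofs of Theorems~\ref{classes} and~\ref{main}. \qed

\subsection{The leading term for a symmetric family}\label{leading}
We return to the notation of Section~\ref{applications}. We take $L$ to be the tangent line of the spheres $Y\times_{S^1}\PP^1$ at $0$. The following computation is that of \cite{MT,Sa1}, carried out in an arbitrary counting theory.

\begin{proposition}\label{term}
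We have
\[
c^q(f)=(\mathrm{id}\times\iota)_!\,e(\mathrm{Ob})\;q^{\sum k_i}\,t^{H_{\max}}+\text{terms with lower powers of }t .
\]
\end{proposition}
\begin{proof}
Applying $\hat f(y)^{-1}$ over $D_\infty$ identifies $P_f$ with $Y\times_{S^1}X_\gamma$. The circle acts on $X_\gamma$ by rotating the base. On the $M$ coordinate it acts trivially over $D_0$ and through $\gamma$ over $D_\infty$. It preserves the connection above and any $\gamma$-invariant compatible $J$.

Equality holds in \eqref{energy} exactly for the constant sections at points of $F$. So the top piece of the moduli space is $B\times F$, and it contains no bubbles. Along these sections $X_H$ vanishes and its linearization is unitary. Hence $D_u$ is the Dolbeault operator of
\[
(TF\otimes\mathcal O)\oplus\bigoplus_k\mathcal N_k\otimes\mathcal O(-k).
\]
Its kernel is $TF$. In the rotation invariant frame over $D_0$, with coordinate $z$, the space $H^1(\mathcal O(-k))$ has the \v Cech basis $z^{-1},\dots,z^{-(k-1)}$. Since $z^{-j}$ transforms as an element of $L^j$, the cokernel is $\mathrm{Ob}$. Now apply Lemma~\ref{clean}, and note that $\Gamma^{-1}$ does not change leading terms.
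\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{compare}]
Let $M=S^2$ and $B=SO(3)$. Let $f_1(b)$ be the constant loop at $b$, and let $f_2(b)$ be a fixed full rotation. Then $c^q(f_1)=\mathbf 1$. By Proposition~\ref{term}, the leading coefficient of $c^q(f_2)$ is the generator $x\in H^2(S^2;\Z)$.

On $B\times\mathrm{pt}$ the class $x$ restricts to zero, whereas $\phi_{f_1}^*x$ restricts to the pullback of $x$ under an orbit map $SO(3)\to S^2$. This map is a circle bundle of Euler number $2$. By the Gysin sequence, the pullback generates $H^2(SO(3);\Z)=\Z/2$. So $\phi_{f_1}^*c^q(f_2)\ne c^q(f_2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{minimal}}
(1) By Proposition~\ref{term}, $\nu(\Psi(f_*a))=H_{\max}$. So $f_*a\ne0$, and $\ell(f_*a)\ge H_{\max}$ by Section~\ref{psi}. The family $f$ itself gives the reverse inequality.

(2) The class $e(\mathrm{Ob})/a\in H^0(F;\Bbbk)$ is the number in \eqref{criterion}. It remains to see that $[F]\ne0$ in $H_*(M;\Bbbk)$. In characteristic zero this holds because $F$ is symplectic.

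In characteristic $p$ we use Frankel's argument \cite{Fr}. For large $r$, the subgroup $\Z/p^r$ has the same fixed set as the circle. Smith's inequality gives $\dim H_*(M^{S^1};\Bbbk)\le\dim H_*(M;\Bbbk)$. Thus the Morse--Bott function $-H$, whose negative bundles are complex, is perfect over $\Bbbk$. In particular the homology of its minimum $F$ injects into that of $M$.

(3) Local deformations that shorten $\gamma$ were constructed by Karshon and Slimowitz \cite{KS}. We need a version that is equivariant for rotation of loops. Choose an equivariant Darboux ball in which $H=H_{\max}-\pi\sum k_i|z_i|^2$, and a radial cutoff $\beta$ equal to $1$ near the origin.

For small $\zeta\in\C^n$, let $\psi^s_\zeta$ be the flow of $K_\zeta(z)=\beta(z)\,\omega(\zeta,z)$, and write $\psi_\zeta=\psi^1_\zeta$. The function $K_\zeta$ is odd, so it has mean zero. Near the origin $\psi_\zeta$ is translation by $\zeta$. For a small loop $\zeta(\theta)$, the loop $\psi_{\zeta(\theta)}$ is generated by the normalized Hamiltonian $\int_0^1K_{\dot\zeta}\circ\psi_\zeta^{-s}\,ds$. Therefore, near the origin and in the variable $z'=z-\zeta$, the Hamiltonian of $\psi_{\zeta(\theta)}\gamma_\theta$ is
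\[
H_{\max}-\pi\sum_ik_i|z_i'|^2+\omega(\dot\zeta,z')+\tfrac12\omega(\dot\zeta,\zeta).
\]
When $\zeta$ is $C^1$ small, the global maximum is attained in this region and equals
\[
H_{\max}+\sum_i\frac{|\dot\zeta_i|^2}{4\pi k_i}+\tfrac12\omega(\dot\zeta,\zeta).
\]
Let $U\cong\C^{I/2}$ be the space of loops with $\zeta_i(\theta)=\sum_{j=1}^{k_i-1}c_{ij}e^{2\pi\sqrt{-1}j\theta}$. Integrating over $\theta$, we find for small $\zeta\in U$ that
\begin{equation}\label{short}
L^+(\psi_\zeta\gamma)=H_{\max}-\pi\sum_{i,j}\frac{j(k_i-j)}{k_i}\,|c_{ij}|^2 .
\end{equation}

Rotating the loop $\hat f(y)\psi_{\zeta(\theta)}\gamma_\theta$ by $s$ replaces $y$ by $y\cdot s$ and $\zeta$ by $\gamma_s^{-1}\zeta(\cdot+s)$. This action on $U$ has weights $j-k_i$. So $f$ extends to a small disk bundle in $Y\times_{S^1}U$, a bundle with Euler class $\pm\prod_i(k_i-1)!\,e^{I/2}$.

If this class annihilates $a$, the Gysin sequence lifts $a$ to the sphere bundle. By \eqref{short} and compactness, the maximum of $L^+$ on the sphere bundle is less than $H_{\max}$. \qed

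\subsection{Proof of Theorem~\ref{examples}}
(1) The map $[y,x]\mapsto([y],\hat f(y)x)$ is a Hamiltonian trivialization of $Y\times_{S^1}M$. Hence the fiber integral of the $(n+2)$nd power of its coupling class vanishes. This integral is one of Reznikov's characteristic classes \cite{Re}. The coupling class comes from the equivariant symplectic class, so the integral equals
\[
\binom{n+2}{2}\Big(\int_MH^2\omega^n\Big)\,e^2\in H^4(B;\mathbb R).
\]
Since $H\ne0$, we conclude that $e^2=0$ rationally.

(2) Put $r=m(p-1)$. Let $B=S^{2r+1}/(\Z/p)$ be the standard lens space, and let $Y$ be the unit circle bundle of its standard flat line bundle $L'$. Then $e^r\ne0$ in $H^{2r}(B;\mathbb F_p)$. Choose $a$ with $\langle e^r,a\rangle\ne0$.

The bundle $(L')^{\otimes p}$ is trivial. The reduced $K$-theory of $B$ is finite, so $(L')^{\oplus l}$ is stably trivial for some $l>\dim B$, and is therefore trivial. Set $n=l+m$, and let $\gamma$ act on $\C^{n+1}$ with weight $0$ once, weight $1$ repeated $l$ times, and weight $p$ repeated $m$ times. The associated bundle $Y\times_{S^1}\C^{n+1}$ is trivial. A unitary trivialization is a map $\hat f\colon Y\to U(n+1)$ with $\hat f(y\cdot s)=\hat f(y)\gamma_s$.

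Let $U(n+1)$ act on $\mathbb{CP}^n$. The maximum of $H$ is the point $[1:0:\dots:0]$, where the weights are $1$, repeated $l$ times, and $p$, repeated $m$ times. So $I=2r$, and $\prod_i(k_i-1)!=((p-1)!)^m$ is nonzero mod $p$. This proves \eqref{criterion}. Taking the product with $M'$ replaces $F$ by $M'$ and leaves the weights unchanged. \qed

\end{document}
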